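\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\bR}{{\mathbb{R}}}
\newcommand{\M}{{\mathcal{M}}}
\newcommand{\R}{{\mathcal{R}}}
\newcommand{\ii}{{\rm i}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rk}[thm]{Remark}

\begin{document}

\title{A distribution inequality for fractional powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ricard's theorem that, for $0<\theta<1$ and
$0<p\leq\infty$, the maps $x\mapsto |x|^\theta$ and
$x\mapsto \sgn(x)|x|^\theta$ are $\theta$-H\"older from the selfadjoint
part of any noncommutative $L_p$-space to $L_{p/\theta}$. All cases
follow from one inequality between distribution functions, which comes
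from a geometric series and the resolvent identity.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this note is the behavior of fractional powers of
selfadjoint operators under perturbation. Throughout, $0<\theta<1$ and
$f$ is one of the two functions
$$f(t)=|t|^\theta,\qquad f(t)=\sgn(t)|t|^\theta\qquad (t\in\bR).$$
We are interested in the estimate
\begin{equation}\label{main}
\|f(x)-f(y)\|_{p/\theta}\leq C_{p,\theta}\|x-y\|_p^\theta
\end{equation}
for selfadjoint $x$ and $y$ in a noncommutative $L_p$-space.

For positive operators in Schatten classes and $p\geq\theta$, it holds
with constant $1$ by the work of Birman, Koplienko and Solomjak
\cite{BKS} and of Ando \cite{Ando}. Aleksandrov and Peller
\cite{AP1,AP2} removed positivity and allowed any $\theta$-H\"older
function when $1<p\leq\infty$. For the two functions above, the range
$p\geq 1$ in general von Neumann algebras goes back to \cite{R1}.

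Small exponents are harder, because one cannot estimate an integral by
the integral of a quasi-norm. Sobolev \cite{Sob} obtained bounds in all
quasi-normed ideals for compactly supported functions with a
singularity like that of $f$, but with a H\"older exponent smaller than
$\theta$. Ricard \cite{R2} then proved \eqref{main} for all
$0<p\leq\infty$ and all von Neumann algebras. His argument estimates
Schur multipliers by Fourier series, passes through seven successive
cases, uses the known results for $p\geq1$, and reaches type III
algebras by real interpolation. Huang, Sukochev and Zanin \cite{HSZ}
extended the semi-finite statement to a large class of functions by
means of double operator integrals. McDonald and Sukochev \cite{MS} used
wavelets to get weak-type estimates for functions in Besov classes.

Our purpose is to give a direct proof of Ricard's theorem in its full
generality. We show that the distribution function of $f(x)-f(y)$ is
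dominated by a sum of dilates of that of $x-y$
(Proposition~\ref{dist}). This statement does not involve $p$.
Integrating it gives \eqref{main} for a trace, and evaluating it at one
point gives \eqref{main} for Haagerup's spaces. No Schur multiplier,
interpolation theorem or earlier case of \eqref{main} is needed, nor
even the quasi-triangle inequality in $L_p$.

The ingredients have precedents. The closest is Sobolev's proof of
\cite[Theorem 2.4]{Sob}, where an integral of resolvents is turned into
a sum by expanding them in geometric series. Splitting a H\"older
function, at a variable scale, into a bounded part and an operator
Lipschitz part is the method of \cite{AP1,AP2}. Rational approximation
with poles accumulating at the singularity goes back to Newman
\cite{New}, and bounding singular values through rational functions is
familiar in matrix analysis, see \cite{BT}. As in \cite{R2}, type III
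algebras are handled inside their core. Our contribution is to combine
these ideas at the level of distribution functions, where nothing is
lost in the exponent.

Section 2 contains the expansion of $f$. The distribution inequality and
the semi-finite case are in Section 3, the general case is in Section 4,
and Section 5 records some by-products.

We refer to \cite{FK,Terp} for noncommutative integration. If $\tau$ is
a normal semi-finite faithful trace on a von Neumann algebra $\M$, then
$L_0(\M,\tau)$ is the $*$-algebra of $\tau$-measurable operators, and
the distribution function of $a\in L_0(\M,\tau)$ is
$$d(a,s)=\tau\big(1_{]s,\infty[}(|a|)\big),\qquad s>0.$$
It is non-increasing in $s$, and measurability means that it tends to
$0$ as $s\to\infty$. By the spectral theorem, $d(ca,|c|s)=d(a,s)$ for
scalars $c\neq0$, and
\begin{equation}\label{norms}
\|a\|_p^p=\int_0^\infty d(a,t^{1/p})\,dt\quad(0<p<\infty),\qquad
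\|a\|_\infty\leq s\iff d(a,s)=0.
\end{equation}
We use two standard inequalities \cite[Proposition 2.2 and Lemma
2.5]{FK}: for $a,b\in L_0(\M,\tau)$, contractions $u,w\in\M$ and
$s,t>0$,
\begin{equation}\label{sub}
d(a+b,s+t)\leq d(a,s)+d(b,t),\qquad d(uaw,s)\leq d(a,s).
\end{equation}
The definition of Haagerup's spaces is recalled in Section 4.

\section{Powers of resolvents}

Both choices of $f$ are encoded in the classical integral
$$F(t)=\int_0^\infty \frac{t}{t+\ii s}\,s^{\theta-1}\,ds,\qquad t\in\bR.$$
Indeed, the substitution $s\mapsto |t|s$ gives
$F(t)=\alpha|t|^\theta-\ii\beta\sgn(t)|t|^\theta$, where
$\alpha=\int_0^\infty\frac{s^{\theta-1}}{1+s^2}\,ds$ and
$\beta=\int_0^\infty\frac{s^{\theta}}{1+s^2}\,ds$ are finite and
positive. Hence
\begin{equation}\label{fF}
|t|^\theta=\frac{F(t)+F(-t)}{2\alpha},\qquad
\sgn(t)|t|^\theta=\ii\,\frac{F(t)-F(-t)}{2\beta}.
\end{equation}
Up to a bounded error, $F$ is a series in the powers of the functions
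$$v_k(t)=\frac1{1-\ii 2^{-k}t},\qquad k\geq0,$$
which satisfy $|v_k(t)|\leq1$ and $|1-v_k(t)|\leq 2^{-k}|t|$.

\begin{lemma}\label{series}
There are numbers $0<c_n\leq 2^{-n}/n$, $n\geq1$, such that the sums
$$S_m=\sum_{k=0}^m\sum_{n=1}^m 2^{k\theta}c_n\,(1-v_k^n)$$
have the following property: for each $R>0$, there is an $m$ with
$|F-S_m|\leq 1/\theta$ on $[-R,R]$.
\end{lemma}

\begin{proof}
For $1/2\leq s\leq1$ we have $s-\ii t=v_0(t)^{-1}-(1-s)$, so a geometric
series of ratio at most $1/2$ gives
$$\frac t{t+\ii s}=1-\frac{s}{s-\ii t}
=\sum_{n\geq1}s(1-s)^{n-1}\big(1-v_0(t)^n\big).$$
Put $c_n=\int_{1/2}^1s^\theta(1-s)^{n-1}ds\leq 2^{-n}/n$. Cutting the
integral defining $F$ at the points $1/2,1,2,4,\dots$ and rescaling each
interval $[2^{k-1},2^k]$ to $[1/2,1]$, we get
$$F(t)=\int_0^{1/2}\frac{t}{t+\ii s}\,s^{\theta-1}\,ds
+\sum_{k\geq0}\sum_{n\geq1}2^{k\theta}c_n\big(1-v_k(t)^n\big).$$
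The integral has modulus at most $2^{-\theta}/\theta<1/\theta$. Since
$|1-v_k(t)^n|\leq n2^{-k}|t|$, the general term of the series is at most
$2^{-(1-\theta)k-n}|t|$ in modulus. So the series converges uniformly on
$[-R,R]$.
\end{proof}

\begin{lemma}\label{power}
Let $x,y\in L_0(\M,\tau)$ be selfadjoint. For $k\geq0$, $n\geq1$ and
$s>0$,
$$d\big(v_k(x)^n-v_k(y)^n,\,n2^{-k}s\big)\leq n\,d(x-y,s).$$
\end{lemma}

\begin{proof}
The resolvent identity
$v_k(x)-v_k(y)=\ii2^{-k}v_k(x)(x-y)v_k(y)$ holds in the algebra
$L_0(\M,\tau)$. Telescoping yields
\begin{equation}\label{tele}
v_k(x)^n-v_k(y)^n=\ii2^{-k}\sum_{j=1}^n v_k(x)^j\,(x-y)\,v_k(y)^{n+1-j}.
\end{equation}
As $v_k(x)$ and $v_k(y)$ are contractions, \eqref{sub} concludes.
\end{proof}

\section{The inequality in semi-finite algebras}

Here is the result to be proved, which is \cite[Theorems 3.2 and
3.4]{R2}.

\begin{thm}[Ricard]\label{thm}
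For $0<\theta<1$ and $0<p\leq\infty$ there is a constant $C_{p,\theta}$
such that, for every von Neumann algebra $\M$ and all selfadjoint
$x,y\in L_p(\M)$,
$$\big\||x|^\theta-|y|^\theta\big\|_{p/\theta}
\leq C_{p,\theta}\|x-y\|_p^\theta,\qquad
\big\|\sgn(x)|x|^\theta-\sgn(y)|y|^\theta\big\|_{p/\theta}
\leq C_{p,\theta}\|x-y\|_p^\theta.$$
If $(\M,\tau)$ is semi-finite, the same holds for all selfadjoint
$x,y\in L_0(\M,\tau)$ with $x-y\in L_p(\M,\tau)$.
\end{thm}

Below, sums over $k,n$ run over $k\geq0$ and $n\geq1$. Set
$$\rho_{k,n}=2^{((1-\theta)k+n)/2},\qquad
A=\sum_{k,n}\frac1{\rho_{k,n}},\qquad
K=\frac{A+2/\theta}{\min\{\alpha,\beta\}},\qquad
B_p=2\sum_{k,n}\frac{n}{\rho_{k,n}^{p}}.$$
These series converge for every $0<p<\infty$, because $\rho_{k,n}$ grows
geometrically in both indices. We will obtain the theorem with
$C_{p,\theta}=KB_p^{\theta/p}$ and $C_{\infty,\theta}=K$.

\begin{prop}\label{dist}
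Let $(\M,\tau)$ be semi-finite and let $x,y\in L_0(\M,\tau)$ be
selfadjoint. For all $\lambda>0$,
\begin{equation}\label{key}
d\big(f(x)-f(y),\,K\lambda^\theta\big)\leq
2\sum_{k,n}n\,d\big(x-y,\,\rho_{k,n}\lambda\big).
\end{equation}
\end{prop}

\begin{proof}
Replacing $x,y$ by $x/\lambda,y/\lambda$, we may take $\lambda=1$. Write
$D=\sum_{k,n}n\,d(x-y,\rho_{k,n})$.

Apply Lemma~\ref{power} with $s=\rho_{k,n}$. Since
$2^{k\theta}c_n\cdot n2^{-k}\leq 2^{-(1-\theta)k-n}=\rho_{k,n}^{-2}$,
it gives
$$d\big(2^{k\theta}c_n(v_k(x)^n-v_k(y)^n),\,1/\rho_{k,n}\big)
\leq n\,d(x-y,\rho_{k,n}).$$
Adding finitely many of these estimates with \eqref{sub}, we get for
every $m$
$$d\big(S_m(x)-S_m(y),\,A\big)\leq D.$$
Given $R>0$, choose $m$ as in Lemma~\ref{series}. By functional
calculus, $d(F(x)-S_m(x),1/\theta)\leq d(x,R)$, and likewise for $y$.
Using \eqref{sub} again,
$$d\big(F(x)-F(y),\,A+2/\theta\big)\leq D+d(x,R)+d(y,R).$$
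The last two terms tend to $0$ as $R\to\infty$, so the left-hand side is
at most $D$. The same is true for the pair $(-x,-y)$, and \eqref{key}
follows from \eqref{fF} and \eqref{sub}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm} for $(\M,\tau)$ semi-finite]
If $p<\infty$, take $\lambda=t^{1/p}$ in \eqref{key} and integrate over
$t>0$. By \eqref{norms},
$$K^{-p/\theta}\|f(x)-f(y)\|_{p/\theta}^{p/\theta}\leq
2\sum_{k,n}n\int_0^\infty d\big(x-y,\rho_{k,n}t^{1/p}\big)\,dt
=B_p\|x-y\|_p^p.$$
If $p=\infty$ and $x\neq y$, take $\lambda=\|x-y\|_\infty$. As
$\rho_{k,n}\geq1$, the right-hand side of \eqref{key} vanishes. Hence
$\|f(x)-f(y)\|_\infty\leq K\lambda^\theta$.
\end{proof}

\section{The inequality in type III algebras}

Let now $\M$ be any von Neumann algebra. Its core $\R$ is the crossed
product of $\M$ by the modular group of a normal semi-finite faithful
weight. It carries the dual action $\hat\sigma$ and a normal semi-finite
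faithful trace $\tau$ with $\tau\circ\hat\sigma_t=e^{-t}\tau$. For
$0<p<\infty$, Haagerup's space is
$$L_p(\M)=\{a\in L_0(\R,\tau)\;|\;\hat\sigma_t(a)=e^{-t/p}a
\textrm{ for all }t\in\bR\}.$$
Its quasi-norm is read off from the distribution function in
$(\R,\tau)$, see \cite[Chapter II, Lemma 5]{Terp} or \cite[Lemma
4.8]{FK}:
\begin{equation}\label{haa}
d(a,s)=s^{-p}\|a\|_p^p,\qquad a\in L_p(\M),\ s>0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm} for general $\M$]
The case $p=\infty$ is already covered, as $L_\infty(\M)=\M$ is a
subalgebra of the semi-finite algebra $\R$. Let $p<\infty$ and let
$x,y\in L_p(\M)$ be selfadjoint. We have
$\hat\sigma_t(f(x))=f(e^{-t/p}x)=e^{-t\theta/p}f(x)$, and the same for
$y$. Thus $f(x)-f(y)\in L_{p/\theta}(\M)$. By \eqref{haa}, inequality
\eqref{key} in $(\R,\tau)$ with $\lambda=1$ reads
\[K^{-p/\theta}\|f(x)-f(y)\|_{p/\theta}^{p/\theta}\leq B_p\|x-y\|_p^p.
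\qedhere\]
\end{proof}

\section{Further remarks}

The commutator estimates of \cite[Section 5]{R2} come out of the same
computation, with no change in the constant.

\begin{prop}\label{comm}
Let $\M$ be a von Neumann algebra and $0<p\leq\infty$. For selfadjoint
$x,y\in L_p(\M)$ and $b\in\M$,
$$\|f(x)b-bf(y)\|_{p/\theta}\leq
C_{p,\theta}\|xb-by\|_p^\theta\,\|b\|^{1-\theta}.$$
\end{prop}

\begin{proof}
We may assume $\|b\|=1$. Identity \eqref{tele} becomes
$$v_k(x)^nb-bv_k(y)^n
=\ii2^{-k}\sum_{j=1}^n v_k(x)^j\,(xb-by)\,v_k(y)^{n+1-j}.$$
In the proof of Proposition~\ref{dist}, the two remainders
$F(x)-S_m(x)$ and $F(y)-S_m(y)$ are now multiplied by $b$, which does
not increase their distribution functions. So \eqref{key} holds with
$f(x)b-bf(y)$ and $xb-by$ in place of $f(x)-f(y)$ and $x-y$, and the
norm estimates follow as before.
\end{proof}

For positive $x,y$, the pair $(x,-y)$ and $f(t)=\sgn(t)|t|^\theta$ give
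the corresponding bound for $x^\theta b+by^\theta$. As in \cite{R1,R2},
applying Theorem~\ref{thm} to the matrices
$\big(\begin{smallmatrix}0&x\\x^*&0\end{smallmatrix}\big)$ shows that
the Mazur map $x=u|x|\mapsto u|x|^\theta$ is $\theta$-H\"older from all
of $L_p(\M)$ to $L_{p/\theta}(\M)$.

\begin{rk}{\rm
The Lorentz space estimate of \cite[Proposition 4.4]{R2},
$$\|f(x)-f(y)\|_{p/\theta,q/\theta}\leq
C_{p,q,\theta}\|x-y\|_{p,q}^\theta\qquad(0<p<\infty,\ 0<q\leq\infty),$$
also follows from \eqref{key}. Up to a constant factor, $\|a\|_{p,q}^p$
is the quasi-norm of $\lambda\mapsto\lambda^pd(a,\lambda)$ in
$L_{q/p}(d\lambda/\lambda)$. It suffices to multiply \eqref{key} by
$\lambda^p$ and use the $r$-triangle inequality in this commutative
space with $r=\min\{1,q/p\}$, since
$\sum_{k,n}(n\rho_{k,n}^{-p})^r<\infty$.}
\end{rk}

\begin{rk}{\rm
The constants are explicit. One has
$\alpha=\frac{\pi}{2\sin(\pi\theta/2)}$ and
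$\beta=\frac{\pi}{2\cos(\pi\theta/2)}$, and summing the series gives
$$K\leq\frac{10}{1-\theta}+\frac2\theta,\qquad
B_p=\frac{2^{1-p/2}}{(1-2^{-p/2})^2\,(1-2^{-(1-\theta)p/2})}.$$
In particular $(1-\theta)C_{\infty,\theta}$ stays bounded as
$\theta\to1$, in agreement with \cite{AP1} and \cite[Remark 3.3]{R2}. We
make no claim of optimality. The argument as written does not give the
constant $1$ of \cite{BKS,Ando} for positive operators, nor the wider
classes of functions treated in \cite{HSZ,MS}.}
\end{rk}

\end{document}
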